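\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MMS}{\mathsf{MMS}}
\newcommand{\EMMS}{\mathsf{EMMS}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\title{Extended Maximin Shares With and Without Self-Reliance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the network externalities model, an agent benefits from every bundle in proportion to the influence that its holder has on her. Ghodsi, Saleh and Seddighin showed that if every agent puts weight at least $\alpha$ on her own bundle, then all agents can receive an $\alpha/2$ fraction of their extended-maximin-share ($\EMMS$). We strengthen this theorem in two directions.

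First, we remove its hypothesis. Every instance admits an allocation that gives each agent an absolute constant fraction of her $\EMMS$. The fraction is $1/20$ when the number $n$ of agents is large, and the allocation can be found in expected polynomial time.

Next, we double its guarantee: for every fixed $\alpha\le 1/2$, an $(\alpha-o(1))$-$\EMMS$ allocation exists as $n\to\infty$. We also show that no guarantee exceeds $\max\{\alpha,1/2\}+o(1)$. Hence the optimal ratio for $\alpha=1/2$ tends to exactly $1/2$.
\end{abstract}

\section{Introduction}

Suppose that indivisible goods are to be divided among $n$ agents who can use one another's belongings, as members of a household or neighboring laboratories do. An agent then cares about where every item goes, and a notion of fairness should take this into account.

Without externalities, a standard benchmark is the maximin-share ($\MMS$) of Budish~\cite{Budish}: the value an agent can secure by splitting the goods into $n$ bundles and receiving the worst one. Ghodsi, Saleh and Seddighin~\cite{GSS,SSG} carried this idea over to positive externalities. In their \emph{extended-maximin-share} ($\EMMS$), the agent splits the goods and an adversary decides who gets which bundle. Their main theorem says that an $\alpha/2$-$\EMMS$ allocation exists in the network externalities model if all agents are \emph{$\alpha$-self-reliant}, that is, put weight at least $\alpha$ on their own bundles. In polynomial time they obtain $\alpha/4$. To our knowledge, the factor $\alpha/2$ has not been improved since.

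This guarantee vanishes as externalities become dominant, which raises two questions. Is self-reliance needed for a constant guarantee? And when it holds, is the loss of a factor of two needed? We answer the first question negatively, and the second negatively for $\alpha\le1/2$ and many agents.

\subsection{Our Results and Techniques}

The table summarizes our bounds for network externalities. The $o(1)$ terms refer to $n\to\infty$ with $\alpha$ fixed.

\begin{center}
\begin{tabular}{l|c|c|c}
Assumption & Guarantee in \cite{GSS} & Our guarantee & Our upper bound\\ \hline
none & none & $\Omega(1)$; $1/20$ for large $n$ & $1/2+o(1)$\\
$0<\alpha<1/2$ & $\alpha/2$ & $\max\{1/20,\ \alpha-o(1)\}$ & $1/2+o(1)$\\
$\alpha=1/2$ & $1/4$ & $1/2-o(1)$ & $1/2+o(1)$\\
$1/2<\alpha<1$ & $\alpha/2$ & $\max\{1/2-o(1),\ \frac{2\alpha}{4-\alpha}\}$ & $\alpha+o(1)$
\end{tabular}
\end{center}

First, we prove a constant guarantee for arbitrary influences (Theorem~\ref{thm:const}). We hand out about half of the items at random and keep the rest in reserve. An agent who is still unsatisfied files a claim on the reserve, and all claims can be served if their costs sum to less than one. The difficulty is that an agent who wants one of exactly $n$ items has no slack, however small the approximation factor is. We therefore correlate the random choices so that even her expected cost is below $1/n$. The product form of network externalities lets us keep Chernoff bounds under this correlation.

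Second, we prove the guarantee $\alpha-o(1)$ for $\alpha\le1/2$ (Theorem~\ref{thm:alpha}). Each agent takes a random bundle modeled on her optimal partition. An agent whose neighbors happened to take items that she likes can settle for less. If many agents can save in this way, their savings pay for all rounding losses. If few can, then almost every agent is content with a single item, and we finish with a recent $\MMS$ theorem of Feige and Grinberg~\cite{FG}. Theorem~\ref{thm:upper} shows that the result is asymptotically optimal at $\alpha=1/2$.

We do not determine the optimal ratio for other $\alpha<1$. It remains open whether it always tends to $\max\{\alpha,1/2\}$. Our thresholds on $n$ are large and not optimized, so the constant that we obtain for all $n$ simultaneously is far below $1/20$.

\subsubsection*{Additional Results}
For every $n$ and $\alpha>0$, we raise the factor $\alpha/2$ to $2\alpha/(4-\alpha)$ (Theorem~\ref{thm:alln}). We also show that the network structure cannot be dropped: with general positive externalities, no positive fraction of $\EMMS$ can be guaranteed (Theorem~\ref{thm:general}). Proofs omitted from the main text are in the appendix.

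\subsection{Related Work}
Without externalities, a $7/9$-$\MMS$ allocation always exists~\cite{HZ}, and no ratio above $20/21$ is possible in general~\cite{EG1}. Feige and Grinberg~\cite{FG} prove that the optimal ratio tends to $1$ as $n$ grows; see also Lin et al.~\cite{Lin}. Theorem~\ref{thm:upper} shows that this fails under externalities.

We borrow several tools from this literature. The truncated proportional share and the bidding argument behind Lemma~\ref{lem:claims} are due to Babaioff, Ezra and Feige~\cite{BEF}. Our use of slack to give agents bundles modeled on their own partitions is in the spirit of Ezra and Garbuz~\cite{EG2} and of~\cite{FG}. Theorem~\ref{thm:alln} adapts the $2/3$-$\MMS$ algorithm of Garg, McGlaughlin and Taki~\cite{GMT}.

Externalities in cake cutting are studied by Br\^anzei et al.~\cite{BPZ}. For indivisible items, Aziz et al.~\cite{ASSW} define relaxations of envy-freeness and proportionality, and Connor et al.~\cite{CDNS} show that envy-freeness up to $\Theta(\sqrt n)$ items is the best possible. Mishra et al.~\cite{MPG} prove an inapproximability result for the maximin-share in a different model, which allows negative externalities.

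\section{Model}
We follow~\cite{GSS}. An allocation is a partition $A=(A_1,\dots,A_n)$ of a set $\M$ of items, where agent $j$ receives $A_j$. By adding worthless items, we assume $|\M|\ge n$.

\subsection{Modeling the Externalities}
In the \textbf{general externalities} model, the utility of agent $i$ is $U_i(A)=\sum_jV_{j,i}(A_j)$, where every $V_{j,i}$ is nonnegative and additive. In the \textbf{network externalities} model, $V_{j,i}=w_{j,i}V_i$, where $V_i$ is nonnegative and additive, $w_{j,i}\ge0$ and $\sum_jw_{j,i}=1$. We work in the network model except in Theorem~\ref{thm:general}.

\begin{definition}
Agent $i$ is \emph{$\alpha$-self-reliant} if $w_{i,i}\ge\alpha$.
\end{definition}

When agent $i$ is fixed, we drop her index and write $V$, $U$ and $w_j=w_{j,i}$. We list her weights as $x_1\le\dots\le x_n$ and put $X_t=x_1+\dots+x_t$. We list the items as $g_1,g_2,\dots$ so that their values $v_1\ge v_2\ge\cdots$ to her are non-increasing. Ties are broken in a fixed way.

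\subsection{Fairness Criteria}
The share $\EMMS_i$ is the maximum, over partitions of $\M$ into $n$ bundles, of the minimum of $U_i$ over all bijections from the bundles to the agents. In the network model, the rearrangement inequality gives
\[
\EMMS_i=\max_P\ \sum_tx_tV(P_t),\qquad\text{where }V(P_1)\ge\dots\ge V(P_n).
\]
We denote an optimal partition by $O_1,\dots,O_n$. The maximin-share is $\MMS_i=\max_PV(P_n)$. An allocation is \emph{$\rho$-$\EMMS$} if $U_i(A)\ge\rho\cdot\EMMS_i$ for all $i$.

A \emph{size function} is a map $s:\M\to[0,1]$, extended additively to sets. Throughout, $K=\lceil n^{1/5}\rceil$. A probability is \emph{negligible} if it is $\exp(-n^{\Omega(1)})$. All asymptotic estimates are uniform over instances and agents.

\section{Model Evaluation}
We begin with the limits of the two models.

\begin{theorem}\label{thm:upper}
Let $n\ge2$, $\alpha\in[0,1]$ and $\beta=\max\{\alpha,1/2\}$. Some instance with $n$ $\alpha$-self-reliant agents has no $\rho$-$\EMMS$ allocation with $\rho>\beta(1+3/n)$.
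\end{theorem}
\begin{proof}
There are $n-1$ red items and $n$ blue items. Form $\lfloor n/2\rfloor$ couples. Each member of a couple puts weight $\beta$ on herself and $1-\beta$ on her partner. The first member values red items at $1$ and blue items at $1/n$. The second values red items at $0$ and blue items at $1$. If $n$ is odd, the remaining agent has the first valuation and puts weight $1$ on herself. Everyone can form $n$ bundles of value $1$, so every share is at least $1$.

Suppose that all utilities exceed $\beta$. Then every couple holds at least two blue items. Hence every couple holds at most three, and the single agent, if there is one, holds at most one and therefore needs a red item. It follows that some couple holds at most one red item. Its first member has utility at most $\beta(1+3/n)$.
\end{proof}

\begin{theorem}\label{thm:general}
For every $n\ge6$, there is an instance with general externalities in which every allocation gives utility $0$ to some agent $i$ with $\EMMS_i\ge1$.
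\end{theorem}

\section{Estimating $\EMMS$}
Fix an agent. Her \emph{truncated proportional share}~\cite{BEF} is the largest $\tau\ge0$ with $\sum_g\min\{V(g),\tau\}\ge n\tau$. Equality holds at $\tau$, and $\tau\ge v_n$. Put
\[
u_t=\max\{v_t,\tau\}\quad(1\le t\le n),\qquad u_{n+1}=0,\qquad E=\sum_{t=1}^nx_tu_t .
\]
These numbers are computable in polynomial time. Note that $u_n=\tau$ and $\sum_g\min\{V(g),u_t\}\ge tu_t$.

\begin{lemma}\label{lem:bound}
Every partition with $V(P_1)\ge\dots\ge V(P_n)$ satisfies $\sum_tx_tV(P_t)\le E$. In particular, $\EMMS_i\le E$.
\end{lemma}

An agent with $E=0$ accepts every allocation. We replace her valuation by one that values every item at $1$, and so assume $E>0$ for all agents.

We next split $V$ into \emph{layers}. For $t<n$, let $s_t$ be the indicator of $\{g_1,\dots,g_t\}$. Let $s_n=\min\{V/\tau,1\}$ itemwise; if $\tau=0$, let $s_n$ be the indicator of $\{g_1,\dots,g_n\}$. Then $s_t(\M)=t$ and $V=\sum_t(u_t-u_{t+1})s_t$. Therefore
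\begin{equation}\label{eq:layers}
U(A)=\sum_t(u_t-u_{t+1})\sum_jw_js_t(A_j),\qquad E=\sum_t(u_t-u_{t+1})X_t .
\end{equation}

\begin{observation}\label{obs:layer}
If $x_t>0$ and $\phi^t_j=\min\{w_j/x_t,1\}$, then $\sum_j\phi^t_j\ge n-t$ and $\frac tn\sum_j\phi^t_j\ge X_t/x_t$.
\end{observation}
Indeed, $\sum_j\phi_j^t=X_t/x_t+n-t$ and $X_t/x_t\le t$. Lemma~\ref{lem:bound}, Equation~\eqref{eq:layers} and Observation~\ref{obs:layer} remain true for nonnegative weights that do not sum to one.

\section{$\EMMS$ Allocation Without Self-Reliance}

\begin{theorem}\label{thm:const}
There is an absolute constant $n_0$ such that every instance with $n\ge n_0$ agents admits a $1/20$-$\EMMS$ allocation. Moreover, every instance admits a $\rho_0$-$\EMMS$ allocation, where $\rho_0=\min\{1/20,1/(2n_0)\}$. These allocations can be found in expected polynomial time.
\end{theorem}

We start with a tool for dividing a set $R$ of items.

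\begin{definition}
A \emph{claim} is a pair $(s,q)$ of a size function and a number $q\ge0$. A bundle $B$ \emph{serves} it if $s(B)>q$. Its \emph{cost} on $R$ is $(q+1)/(s(R)+1)$. A \emph{half-claim} is a claim $(s,1/2)$ whose cost is taken to be $1/(s(R)+1/2)$ instead.
\end{definition}

\begin{lemma}\label{lem:claims}
Claims and half-claims of total cost less than $1$ on $R$ can be served by disjoint subsets of $R$, in polynomial time.
\end{lemma}

\begin{lemma}\label{lem:small}
A $1/(2n)$-$\EMMS$ allocation can always be found in polynomial time.
\end{lemma}

By Lemma~\ref{lem:small}, it remains to treat large $n$. We scale each valuation so that $E=20$, and give everyone utility at least $1$.

\subsection{Sample and Claim Algorithm (\textsf{SC})}
Each agent fixes a \emph{favorite}: an agent on whom she puts her largest weight $x_n$. She calls an item \emph{large} if $x_nV(g)\ge1$. Let $T$ consist of $n$ of her large items, or of all of them if there are fewer, and let $h=|T|$.

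\paragraph{Sampling.}
Call agent $j$ \emph{shared} if she is the favorite of at least two agents. There are at least as many agents who are nobody's favorite as there are shared agents. Put $a_j=0.7/n$ for the shared agents, $a_j=0.3/n$ for equally many agents who are nobody's favorite, and $a_j=0.5/n$ for the rest. Then $\sum_ja_j=1/2$. Let
\[
\rho_j=1-\sum_{l<j}a_l,\qquad p_j=a_j/\rho_j .
\]
Since $\rho_j\ge1/2+a_j$, we have $p_j\le1.4/n$, and $p_j\le1/(n+1)$ if $a_j=0.5/n$.

Draw independent sets $D_1,\dots,D_n\subseteq\M$, where $D_j$ contains each item with probability $p_j$. Items enter $D_j$ independently, with one exception: if $j$ is the favorite of exactly one agent, then the events $g\in D_j$ for $g$ in that agent's set $T$ are mutually exclusive. The items outside $T$ remain independent of each other and of $D_j\cap T$.

Give item $g$ to the first agent $f(g)$ whose set contains it. If there is none, put $f(g)=0$ and place $g$ in the \emph{reserve} $R$. Thus $\Pr[f(g)=j]=a_j$ and $\Pr[g\in R]=1/2$. Each item also draws an independent, uniformly random \emph{default} agent. Its \emph{destination} is $f(g)$ if $g\notin R$, and its default otherwise.

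\paragraph{Claiming.}
For each agent let
\[
\lambda=u_{n-K},\qquad H=\sum_{t<n-K}x_t(u_t-\lambda)=\sum_{t<n-K}(u_t-u_{t+1})X_t .
\]
If $H<4$, then
\begin{equation}\label{eq:head}
16<E-H\le(1-x_n)\lambda+x_n\tau\le\lambda .
\end{equation}
In that case we use two size functions. The first is $\hat s=\min\{V/\lambda,1\}$, with $\hat s(\M)\ge n-K$. The second is $\sigma$, equal to $1$ on large items and to $x_nV(g)/2$ on the others. A bundle with $\sigma(B)>1/2$ gives the agent utility at least $1$ when her favorite holds it.

There are four types of agents. An agent of type 2, 3 or 4 files a claim only if sampling gave her utility less than $1$. Her \emph{cost} is the cost of that claim on $R$, or $0$ if she files none.

\begin{description}[leftmargin=1.5em]
\item[Type 1: $H\ge4$.] Call an item \emph{well placed} if its destination is not among the $K$ agents with the least influence on her. Let $N_t$ count the well-placed items in $\{g_1,\dots,g_t\}\setminus R$, and let
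\[
\ell=\max\Big\{0,\ \max_{2\le t\le K}\big(\lceil t/4\rceil-N_t\big)\Big\}.
\]
She \emph{locks} the first $\ell$ well-placed reserved items among $g_1,\dots,g_K$, or all of them if there are fewer. She \emph{fails} if two of $g_1,\dots,g_K$ are not well placed, or if $\sum_{l\le t,\,g_l\notin R}w_{f(g_l)}<X_t/4$ for some $K<t<n-K$. Her cost is $\ell/(0.49n)$, plus $1$ if she fails.

\item[Type 2: $H<4$ and $x_n\tau\ge8$.] She files the claim $(\one_T,0)$ if $h=n$, and the half-claim $(\sigma,1/2)$ otherwise. The items outside $T$ are worth at least $(n-h)\tau$, so her size function has total at least $h+4(n-h)$.

\item[Type 3: $H<4$, $x_n\tau<8$ and $x_n\lambda\ge4$.] She files the half-claim $(\sigma,1/2)$. The items outside $T$ are worth at least $(n-K-h)\lambda$, so $\sigma(\M)\ge2n-h-2K$.

\item[Type 4: $H<4$ and $x_n\lambda<4$.] Let $q=1/(x_n\lambda)$ and $Z=\sum_{g\notin R}\hat s(g)w_{f(g)}/x_n$. Sampling gave her utility at least $Z/q$. She files the claim $(\hat s,q-Z)$.
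\end{description}

Finally, we serve the claims from the unlocked part of $R$ and give each claimed bundle to the claimant's favorite. Every other reserved item goes to its default.

\subsection{Bounding the Costs}
The following lemma says that the correlation in the sampling does no harm to lower tails. For a fixed agent, let $F$ be the event that her favorite receives no item of $T$ during sampling.

\begin{lemma}\label{lem:product}
Let $s$ be a size function and $\phi_0,\dots,\phi_n\in[0,1]$. Put $\bar\phi=\phi_0/2+\sum_{j\ge1}a_j\phi_j$,
\[
Y=\sum_gs(g)\phi_{f(g)},\qquad\Pi=\prod_g\big(1-s(g)\phi_{f(g)}\big).
\]
\begin{enumerate}[label=(\roman*)]
\item $\Ex\Pi\le\prod_g(1-s(g)\bar\phi)\le e^{-\Ex Y}$.
\item For $\beta,d>0$, we have $\Ex e^{-\beta Y}\le\exp(-(1-e^{-\beta})\Ex Y)$ and $\Pr[Y\le\Ex Y-d]\le\exp(-d^2/(2\Ex Y))$.
\item If an agent has favorite $j$ and $\phi_j=0$, then $\Ex[\one_F\Pi]\le\pi e^{-\Ex Y}+o(1)$. Here $\pi=e^{-0.7h/n}$ if $j$ is shared, and $\pi=1-h/(2n)$ otherwise.
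\end{enumerate}
\end{lemma}

Let $G$ be the event that $s(R)\ge(1/2-n^{-1/4})s(\M)$ for the size function $s$ of the potential claim of every agent of types 2--4. All these functions have $s(\M)\ge n-2K$. Hence $G$ fails with negligible probability by Lemma~\ref{lem:product}(ii), and on $G$ they all have $s(R)\ge0.49n$.

\begin{lemma}\label{lem:cost}
For large $n$, every agent satisfies $\Ex[\one_G\cdot\mathrm{cost}]\le1/n-1/n^3$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
By Lemma~\ref{lem:cost} and Markov's inequality, with probability at least $1/(2n^2)$ the event $G$ holds and the total cost is less than $1$. Consider such an outcome, and let $k$ be the number of locked items. No agent of type 1 fails, and the claims have total cost less than $1-k/(0.49n)$ on $R$. Deleting the locked items multiplies the denominator of each cost by at least $1-k/(0.49n)$. So Lemma~\ref{lem:claims} serves all claims from the unlocked items, and every agent of types 2--4 gets utility at least $1$.

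For an agent of type 1, we check that $\sum_jw_js_t(A_j)\ge X_t/4$ for all $t<n-K$. For $t=1$, this holds because $g_1$ is allocated. For $t>K$, it holds because she does not fail. For $2\le t\le K$, at least $t-1\ge\lceil t/4\rceil$ of $g_1,\dots,g_t$ are well placed. Her locks ensure that $\lceil t/4\rceil$ of these reach their destinations, each with weight at least $x_t\ge X_t/t$. Now \eqref{eq:layers} gives $U\ge H/4\ge1$.

One run takes polynomial time, and we can check whether all utilities are at least $1$. The expected number of runs is $O(n^2)$.
\end{proof}

\section{$\alpha$-$\EMMS$ Allocation for Self-Reliant Agents}
A short combinatorial argument already improves the factor $\alpha/2$ for every number of agents.

\begin{theorem}\label{thm:alln}
If all agents are $\alpha$-self-reliant, then a $\frac{2\alpha}{4-\alpha}$-$\EMMS$ allocation exists.
\end{theorem}

The main result of this section is stronger for $\alpha\le1/2$ and large $n$.

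\begin{theorem}\label{thm:alpha}
For every $\alpha\in(0,1/2]$ and $\eps>0$ there is $n_1$ such that every instance with $n\ge n_1$ $\alpha$-self-reliant agents admits a $(1-3\eps)\alpha$-$\EMMS$ allocation.
\end{theorem}

Together with Theorem~\ref{thm:upper}, this shows that the optimal ratio for $1/2$-self-reliant agents tends to $1/2$. The proof uses the following result.

\begin{theorem}[Feige and Grinberg~\cite{FG}]\label{thm:FG}
For every $\rho<1$ there is $n_\rho$ such that every instance with nonnegative additive valuations and at least $n_\rho$ agents has an allocation with $V_i(A_i)\ge\rho\cdot\MMS_i$ for all $i$.
\end{theorem}

We assume that $1/\eps$ is an integer and is at least $100$, and put $\gamma=\eps^2/10$. Implicit constants may now depend on $\eps$. For a fixed agent $i$, let $\mu=V(O_n)$ and $y=V(O_{n-K})$.

\begin{definition}
Agent $i$ is \emph{dependent} if $w_{i,i}\,\mu<\EMMS_i/2$. She is \emph{rigid} if she is not dependent and at least $(1-\gamma)n$ items are each worth at least $(1-\eps)\mu$ to her. An agent who is not rigid is \emph{flexible}.
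\end{definition}

\begin{lemma}\label{lem:few}
Theorem~\ref{thm:alpha} holds for instances with at most $\gamma n$ flexible agents.
\end{lemma}

In the rest of this section, more than $\gamma n$ agents are flexible. We use the constants
\[
c=\eps\gamma/2,\qquad\delta=\eps^2\gamma/2,\qquad\zeta=10^{-5}c\,\delta^3\eps^2 .
\]

\subsection{Random Menu Algorithm (\textsf{RM})}
Split the weights of agent $i$ into a \emph{light} part $w'_j=\min\{w_j,x_{n-K}\}\le1/K$ and a \emph{heavy} part $w''_j=w_j-w'_j$. Define $x'_t$, $X'_t$, $E'$, $U'$ and, from now on, $\phi^t_j$ with respect to the light weights. Let $W=\sum_{j\ne i}w''_j$.

In the worst assignment of her optimal partition, the positive heavy weights fall on bundles worth at most $y$. The largest heavy weight, which is at least $w''_i$, falls on a bundle worth $\mu\le y$. Applying Lemma~\ref{lem:bound} to the light weights, we get
\begin{equation}\label{eq:split}
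\EMMS_i\le E'+w''_i\mu+Wy\le E'+y .
\end{equation}
The algorithm gives almost all of $E'$ to everyone. In addition, an agent receives either a bundle worth about $y$, or almost all of $Wy$ from her neighbors together with a cheaper bundle.

\paragraph{Menus.}
A \emph{menu of level $z$} is a family of disjoint bundles, each worth at least $z$ to the agent. Her \emph{high menu} is $O_1,\dots,O_{n-K}$, of level $y$.

\begin{lemma}\label{lem:setup}
For large $n$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item Every flexible agent has a \emph{low menu} of $\lceil(1+c)n\rceil$ bundles. Its level is $0$ if she is dependent, and $\mu/2$ otherwise.
\item There is a set $L$ of at least $\delta n$ flexible agents with two properties. Every $i\in L$ has $\sum_{j\in L\setminus\{i\}}w''_j\le\eps W$. Every agent has $\sum_{j\in L}\phi^t_j\le\eps\sum_j\phi^t_j$ for all $t$ with $x'_t>0$.
\end{enumerate}
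\end{lemma}

We prepare each menu of positive level as follows. Rescale its level to $1$, cap item values at $1$, and shrink every bundle to a minimal one of value at least $1$. Each bundle now has value less than $2$. Items of the menu worth less than $\eps$ are \emph{fine}; let $\theta n$ be their total value. Group the other items of the menu into $O(1)$ \emph{classes}, within which values differ by a factor of at most $1+\eps$. For a menu of level $0$, put $\theta=0$.

Given a threshold $\eta$, the \emph{loss} of a menu is $d=\theta/\eps$ if $\theta\le\eta$, and $d=0$ otherwise. Let $d_j$ be the loss of the high menu of agent $j$. We choose $\eta$ among the numbers $2^{-l}\eps c/4$, for $0\le l<\lceil2/(\eps\zeta)\rceil$, so that
\begin{equation}\label{eq:loss}
\sum_jd_j\le\zeta\eta n .
\end{equation}
This is possible because, for each $j$, the sum of $d_j/\eta$ over all candidates $\eta$ is at most $2/\eps$. Note that $\eta=\Omega(1)$ and that every loss is at most $c/4$.

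Now discard every bundle that meets a class with fewer than $n/K$ items. If $\theta\le\eta$, also discard every bundle whose fine items are worth more than $\eps$. A menu loses at most $(d+o(1))n$ bundles. The classes and the set of fine items are left as they were.

\paragraph{Order and rates.}
The agents in $L$ are \emph{late}, and the others are \emph{early}. The agents take one turn each in a fixed order, the early ones first. Let $R_j$ be the set of free items before the turn of $j$, and $B_j$ the set that she takes.

Early agents use their high menus. After their turns, a late agent is called \emph{lucky} if
\[
\sum_{j\notin L}w''_jV(B_j)\ge(1-3\eps)Wy .
\]
Lucky agents use their low menus, and the other late agents use their high menus. The \emph{rate} of $j$ is
\[
a_j=(1+2d_j+\zeta\eta)/n\quad\text{with a high menu},\qquad a_j=(1-c/2)/n\quad\text{with a low menu}.
\]
Let $\rho_j$ be one minus the sum of the rates before $j$, and let $p_j=a_j/\rho_j$. By \eqref{eq:loss}, the early rates sum to at most $1-\delta+3\zeta\eta\le1-\delta/2$. If all rates sum to more than $1-\zeta\eta$, the run \emph{aborts} and the late turns are skipped. Thus one minus the sum of the rates used so far is always at least $\zeta\eta$.

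\paragraph{One turn.}
The turn of $j$ is \emph{regular} if $R_j$ contains at least a fraction $(1-K^{-1/3})\rho_j$ of each class of her menu that has at least $n/K$ items and, if $\theta>\eta$, at least this fraction of the value of its fine items. In a regular turn with a menu of positive level, she chooses a uniformly random undiscarded bundle $B$ and forms the following groups of free items.
\begin{itemize}
\item For a class with $k\ge1$ items in $B$ and $r$ free items, she forms $k$ disjoint groups of $\lfloor r/k\rfloor$ free items of the class.
\item Suppose that $\theta>\eta$ and that the fine items of $B$ are worth $b>0$. Let $\Phi$ be the value of the free fine items. She sorts these items by decreasing value and cuts the list into groups of $\lfloor\Phi/b\rfloor$, padding the last group with blanks.
\end{itemize}
She picks one uniformly random entry from each group, independently. In all other turns she forms no groups.

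\begin{lemma}\label{lem:turn}
For large $n$, the items picked in a regular turn are worth at least $1-2\eps$ times the level of the menu. Given the previous turns, each free item $g$ is picked with probability $\pi_g\le p_j$.
\end{lemma}

In every turn, she also picks each free item $g$ independently with probability $(p_j-\pi_g)/(1-\pi_g)$. The set $B_j$ consists of all picked items, so it contains each free item with probability exactly $p_j$. After the last turn, each remaining item goes to an independent, uniformly random agent.

\subsection{Collecting the Externalities}

\begin{lemma}\label{lem:light}
With probability $1-o(1)$, all turns are regular and every agent has $U'(A)\ge(1-2\eps)E'$.
\end{lemma}

\begin{lemma}\label{lem:luck}
With probability $\Omega(1)$, the run does not abort.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
By Lemma~\ref{lem:few}, we may assume that more than $\gamma n$ agents are flexible. For large $n$, some run of \textsf{RM} has the properties in both Lemma~\ref{lem:light} and Lemma~\ref{lem:luck}. We apply Lemma~\ref{lem:turn} and \eqref{eq:split} to each agent $i$.

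If she uses her high menu, then, since $w''_i\ge\alpha-1/K$,
\[
U\ge(1-2\eps)\big(E'+(\alpha-1/K)y\big)\ge(1-3\eps)\alpha\cdot\EMMS_i .
\]
If she is lucky and not dependent, then
\[
U\ge(1-3\eps)\big(E'+Wy+w''_i\mu/2\big)\ge(1-3\eps)\EMMS_i/2 .
\]
If she is lucky and dependent, then
\[
U\ge(1-3\eps)(E'+Wy)\ge(1-3\eps)(\EMMS_i-w''_i\mu)\ge(1-3\eps)\EMMS_i/2 .
\]
Since $\alpha\le1/2$, the theorem follows.
\end{proof}

\appendix
\section{Missing Proofs}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:general}}]
Split the agents into camps $C_0$ and $C_1$ of sizes $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$. There are $k=\lceil n/2\rceil+1\le n-2$ items $b_1,\dots,b_k$, indexed cyclically.

Agent $i\le k$ gains $1$ if $b_i$ goes to $C_0$, and gains $1$ if $b_{i+1}$ goes to $C_1$. She secures utility $1$ by putting all items in one bundle. Agent $k+1$ gains $1$ for each item in $C_0$, and agent $k+2$ gains $1$ for each item in $C_1$. Since $k$ exceeds the size of each camp, these two secure utility $1$ by putting the items in different bundles. All other values are zero.

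If agents $k+1$ and $k+2$ both have positive utility, then both camps hold items. Hence, for some $i$, item $b_i$ is in $C_1$ and $b_{i+1}$ is in $C_0$. Agent $i$ has utility $0$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:bound}}]
Let $r<n$ be the number of items worth more than $\tau$. The other items are worth $(n-r)\tau$ in total, so $\sum_tu_t=V(\M)$. We claim that the $k$ smallest bundles are together worth at most $u_{n-k+1}+\dots+u_n$. For $k\ge n-r$, this holds because the $n-k$ largest bundles are together worth at least $v_1+\dots+v_{n-k}$. For $0\le k\le n-r$, it follows from the two endpoints, since the first quantity is convex in $k$ and the second is linear. Multiply the inequality for $k$ by $x_{n-k+1}-x_{n-k}\ge0$, where $x_0=0$, and sum over $k=1,\dots,n$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:claims}}]
For a claim $(s_i,q_i)$ put $\kappa_i=q_i+1$, and for a half-claim put $\kappa_i=1$. With $b_i=1/(s_i(R)+\kappa_i-q_i)$, the cost is $b_i\kappa_i$. Repeatedly choose an unserved claim $i$ and a free item $g$ that maximize $b_is_i(g)$, and assign $g$ to $i$.

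Each claim receives its items in non-increasing order of size and stops once it is served. So it receives total size at most $\kappa_i$. For a half-claim with several items, this is because the last item is no larger than the previous total, which is at most $1/2$.

Suppose that the items run out while $i$ is unserved. Then the other claims took items of total $s_i$-size at least $s_i(R)-q_i$. By the greedy rule,
\[
1-b_i\kappa_i=b_i(s_i(R)-q_i)\le\sum_{l\ne i}b_l\kappa_l ,
\]
contrary to the assumption on the total cost.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:small}}]
Scale each valuation so that $E=2n$. Then either $x_tv_t\ge1$ for some $t\le n$, or $x_n\tau\ge2$. For an agent of the first kind, let $I$ be her top $t$ items and $J$ the $n+1-t$ agents with the most influence on her. Giving any item of $I$ to any member of $J$ gives her utility at least $1$, and we then call her satisfied.

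Initially all agents are \emph{open}. As long as possible, satisfy a new agent of the first kind by giving a free item of $I$ to an open member of $J$, and close the recipient. Suppose that this stops after $k$ steps, and consider an unsatisfied agent of the first kind. Each step used at most one element of $I\cup J$, so the numbers of her free items and of her open agents sum to at least $n+1-k$. Only $n-k$ agents are open, so $I$ has a free item. Hence $J$ has no open member, and $I$ has more than $n-k$ free items. She files the half-claim $(\one_I,1/2)$.

Every agent not of the first kind files the half-claim $(s_n,1/2)$, and her free items have size at least $n-k$. There are at most $n-k$ half-claims, each of cost at most $1/(n-k+1/2)$. Serve them by Lemma~\ref{lem:claims}, and give each bundle to the agent with the most influence on its claimant. All utilities are now at least $1$. Distribute the remaining items arbitrarily.
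\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:product}}]
(i) Put $\psi_{n+1}=\phi_0$ and $\psi_j=p_j\phi_j+(1-p_j)\psi_{j+1}$, so that $\psi_1=\bar\phi$. Let $R_j=\M\setminus(D_1\cup\dots\cup D_{j-1})$ and
\[
\Pi_j=\prod_{g\notin R_j}\big(1-s(g)\phi_{f(g)}\big)\prod_{g\in R_j}\big(1-s(g)\psi_j\big).
\]
Since $\Pi_{n+1}=\Pi$, it suffices to show that $(\Pi_j)$ is a supermartingale. In step $j$, the factor of $g\in R_j$ becomes $c_g=1-s(g)\phi_j$ if $g$ is drawn, and $b_g=1-s(g)\psi_{j+1}$ otherwise. Its mean is the old factor, which settles the independent items. For the mutually exclusive items of $R_j$, the expected product is
\[
\prod_gb_g\cdot\Big(1+\sum_ge_g\Big),\qquad e_g=\frac{p_j(c_g-b_g)}{b_g}=\frac{p_js(g)(\psi_{j+1}-\phi_j)}{b_g}.
\]
The numbers $e_g$ are at least $-1$ and \emph{all have the same sign}. Hence $1+\sum e_g\le\prod(1+e_g)$, and $b_g(1+e_g)$ is the old factor. The case $b_g=0$ follows by continuity.

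(ii) Use $e^{-\beta z}\le1-(1-e^{-\beta})z$ for $z\in[0,1]$, and apply (i) to $(1-e^{-\beta})s$. The tail bound follows from Markov's inequality with $\beta=d/\Ex Y$ and $1-e^{-\beta}\ge\beta-\beta^2/2$.

(iii) By (ii), the event $Q$ that $|T\cap R_j|\ge h\rho_j-n^{2/3}$ has probability $1-o(1)$. Given $D_1,\dots,D_{j-1}$, the probability of $F$ is $(1-p_j)^{|T\cap R_j|}$ if $j$ is shared, and $1-p_j|T\cap R_j|$ otherwise. On $Q$, this is at most $\pi+o(1)$.

On $F$, the factors of the items in $T\cap R_j$ do not increase in step $j$, because $\phi_j=0$ gives $\psi_j\le\psi_{j+1}$. The other items are drawn independently of $F$. Therefore
\[
\Ex[\one_Q\one_F\Pi]\le\Ex[\one_Q\one_F\Pi_{j+1}]\le(\pi+o(1))\,\Ex\Pi_j\le(\pi+o(1))e^{-\Ex Y}.
\]
The complement of $Q$ contributes $o(1)$, since $\Pi\le1$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:cost}}]
Write $\xi=h/n$. An agent files a claim only if $F$ occurs.

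\smallskip\emph{Type 1.}
Two given items have two given destinations with probability $O(1/n^2)$. So the first kind of failure has probability $O(K^4/n^2)=o(1/n)$. For $K<t<n-K$ with $x_t>0$, apply Lemma~\ref{lem:product}(ii) to $s_t$ and $\phi^t$, with $\phi_0=0$. By Observation~\ref{obs:layer},
\[
\Ex Y\ge0.3\max\{X_t/x_t,\ t(n-t)/n\}\ge0.15K .
\]
Failure at $t$ implies $Y<\frac56\Ex Y$, which has negligible probability.

To bound $\Ex\ell$, restrict each $D_j$ to $g_1,\dots,g_K$. The result is within total variation distance $O(K^2/n^2)$ of independent sampling. Also, the probability that one of these items is drawn by one of her $K$ least influential agents is $O(K^2/n)$. Thus $(N_t)_{t\le K}$ can be coupled with the partial sums of independent fair bits, with error probability $O(K^2/n)$. Since $\ell\le K$, this changes $\Ex\ell$ by $o(1)$.

For fair bits, $t-4N_t$ is a walk with steps $+1$ and $-3$, and $\ell$ counts the integers $k\ge0$ such that the walk is at least $4k+1$ at some time $2\le t\le K$. Since $(1.8+1.8^{-3})/2<1$, the process $1.8^{t-4N_t}$ is a supermartingale. Hence the walk ever rises by $d$ with probability at most $1.8^{-d}$. At time $2$ it is at $2$ with probability $1/4$, and otherwise it is at most $-2$. Therefore
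\[
\Ex\ell\le\frac14+\sum_{k\ge0}1.8^{-3-4k}+o(1)\le0.44+o(1),
\]
and the expected cost is at most $(0.9+o(1))/n$.

\smallskip\emph{Type 2, shared favorite.}
Lemma~\ref{lem:product}(iii) with $s=0$ gives $\Pr[F]\le e^{-0.7\xi}+o(1)$. On $G$, the claim costs at most $(2+o(1))/((4-3\xi)n)$. The function $2e^{-0.7\xi}/(4-3\xi)$ is increasing on $[0,1]$, and $2e^{-0.7}<0.994$. So the expected cost on $G$ is at most $(0.994+o(1))/n$.

\smallskip\emph{Type 2, favorite $j$ not shared.}
This is the case with no constant slack. Let $s$ be her size function, $m=s(\M)$ and $S=s(R)$. For $z\in(0,1]$ put $\bar z=(1+z)/2$. Apply Lemma~\ref{lem:product}(i) to the sizes $1-z^{s(g)}$, with $\phi_0=1$ and all other $\phi_l=0$. By concavity of $x\mapsto x^{s(g)}$,
\begin{equation}\label{eq:gf}
\Ex z^S\le\prod_g\frac{1+z^{s(g)}}2\le\bar z^{\,m}.
\end{equation}
Let $S^\circ\ge S$ be the size that the reserve would have if $D_j\cap T$ were replaced by the empty set. It is independent of $D_j\cap T$. Let $Q_g$ be the event that $g\in D_1\cup\dots\cup D_{j-1}$. The event $F$ occurs exactly when $D_j\cap T$ is empty, or equals some $\{g\}$ for which $Q_g$ occurs. In both cases $S=S^\circ$. Also, $\Pr[F]=1-h/(2n)$.

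For $g\in T$, let $S_g^\circ$ be $S^\circ$ without the contribution of $g$. Conditioning on the complement of $Q_g$ keeps the sets $D_l$ independent, and makes each $D_l\setminus\{g\}$ stochastically no smaller. This can only raise the mean of $z^{S^\circ_g}$, so conditioning on $Q_g$ can only lower it. By \eqref{eq:gf} for the items other than $g$, we get $\Ex[z^{S^\circ}\mid Q_g]\le\bar z^{\,m-1}$. Hence
\begin{equation}\label{eq:exact}
\Ex[\one_Fz^S]\le(1-hp_j)\,\bar z^{\,m}+\Big(hp_j-\frac h{2n}\Big)\bar z^{\,m-1}.
\end{equation}
We use $\int_0^1\bar z^{\,k}\,dz\le2/(k+1)$. If $h=n$, then $m=n$ and the claim costs $\int_0^1z^S\,dz$. Since $p_j\le1/(n+1)$, the expected cost is at most
\[
\frac{2(1-np_j)}{n+1}+\frac{2np_j-1}n=\frac1n-\frac{2(1-np_j)}{n(n+1)}\le\frac1n-\frac2{n(n+1)^2}\le\frac1n-\frac1{n^3}.
\]
If $h<n$, then $m\ge2n-h+2$ and the half-claim costs $\int_0^1z^{S-1/2}\,dz$. The right side of \eqref{eq:exact} is at most $\Pr[F]\bar z^{\,m-1}$. On $[1/4,1]$, convexity gives $\bar z^{\,3}\le z$, so $z^{-1/2}\le\bar z^{\,-3/2}$. On $(0,1/4]$ we have $\bar z\le5/8$. The expected cost is therefore at most
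\[
\frac{2n-h}{2n}\cdot\frac2{m-3/2}+\Big(\frac58\Big)^n\le\frac1n\Big(1-\frac1{4n+1}\Big)+\Big(\frac58\Big)^n\le\frac1n-\frac1{n^3}.
\]

\smallskip\emph{Type 3.}
Let $j$ be her favorite. Apply Lemma~\ref{lem:product}(iii) to $\hat s$, with $\phi_0=\phi_j=0$ and $\phi_l=1-e^{-\lambda w_l/10}$ otherwise. By \eqref{eq:head}, $(1-x_n)\lambda>8$. Thus $\sum_l\phi_l\ge1-e^{-0.8}>0.55$ and $\Ex Y\ge0.165-o(1)$.

Convexity gives $e^{-\hat s(g)\lambda w_l/10}\le1-\hat s(g)\phi_l$. So if sampling gives her utility less than $1$, then $\Pi\ge e^{-0.1}$. Convexity also gives $e^{-0.7\xi}\le1-\xi/2$ on $[0,1]$. Hence she files with probability at most $e^{-0.065}(1-\xi/2)+o(1)$. On $G$, her half-claim costs at most $(2+o(1))/((2-\xi)n)$. The product is at most $(0.94+o(1))/n$.

\smallskip\emph{Type 4.}
Here $q>1/4$, and $1/x_n=\lambda q>16q$ by \eqref{eq:head}. Her favorite has $a_j\ge0.5/n$ and every agent has $a_l\ge0.3/n$. Hence $\Ex Z\ge(1-K/n)(0.2+4.8q)$. The numerator of her cost is $q-Z+1\le5^{q-Z}$. By Lemma~\ref{lem:product}(ii),
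\[
\Ex\,5^{q-Z}\le\exp\big(q\ln5-0.8(1-K/n)(0.2+4.8q)\big).
\]
The exponent decreases in $q$, and at $q=1/4$ it is at most $-0.717+o(1)$. On $G$, the denominator of her cost is at least $(1/2-o(1))n$. So the expected cost on $G$ is at most $(0.98+o(1))/n$.
\end{proof}

In the next two proofs we use a consequence of the rearrangement inequality. If the top $r$ items of an $\alpha$-self-reliant agent $i$ are held by $r$ distinct other agents, then
\begin{equation}\label{eq:distinct}
U(A)\ge\sum_{t\le r}x_tv_t+\alpha V(A_i).
\end{equation}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:alln}}]
For agent $i$, let $z_0$ be the largest $z\ge0$ with $\sum_g\min\{V(g),2z\}\ge(2n-1)z$. Her \emph{target} is $z=\max\{z_0,\frac23\MMS_i\}$. Let $r$ be the number of items worth more than $2z$. Then $r<n$, and the other items are worth at most $(2(n-r)-1)z$ in total.

Consider the vector $\hat u=(v_1,\dots,v_r,2z,\dots,2z,3z/2)$ of length $n$. In any partition, the $k$ smallest bundles are worth at most the sum of the last $k$ entries of $\hat u$. For $k\ge n-r$ this follows as in Lemma~\ref{lem:bound}, for $k=1$ from $\MMS_i\le3z/2$, and in between by convexity. Since $x_n\ge\alpha$, we obtain
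\begin{equation}\label{eq:hat}
\EMMS_i\le\sum_tx_t\hat u_t\le\sum_{t\le r}x_tv_t+(2-\alpha/2)z .
\end{equation}

We give every agent a bundle worth her target. Let $N$ be the number of unserved agents. We keep the following invariant for each of them: if $z=z_0$, then $\sum\min\{V(g),2z\}\ge(2N-1)z$ over the free items; otherwise, the free items can be partitioned into $N$ bundles worth at least $3z/2$ each.

In the first phase, while some unserved agent values a free item at her target or more, she takes her first free item. This keeps the invariant. Afterwards, every free item is below every remaining target. We may now assume that the remaining agents rank the free items in the same order. Indeed, an allocation for the sorted valuations can be turned, by letting the agents pick in order of rank, into one that is at least as good for each agent's own bundle~\cite{BL}. We pad with worthless items when needed.

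In the second phase, while the pair of free items of ranks $N$ and $N+1$ meets some unserved agent's target, she takes it. The pair is worth less than $2z$ to any unserved agent. Also, in any partition into $N$ bundles, some bundle has two of the top $N+1$ items, and these can be exchanged for the pair without hurting the other bundles. So the invariant is kept. Afterwards, the free items are worth at least $(3N-1)z/2$ in total, and each item of rank beyond $N$ is worth less than $z/2$.

In the third phase, start $N$ bags with one of the top $N$ items each. Add the other items one by one to a bag until it meets some unserved agent's target, give it to her, and move to the next bag. If the items ran out with an agent unserved, every bag would be worth less than $3z/2$ to her, and some bag less than $z$. This contradicts the total above.

If agent $i$ took an item $g_{k+1}$ worth more than $2z$ in the first phase, then \eqref{eq:distinct} with $k$ in place of $r$ gives $U\ge\alpha\sum_tx_t\hat u_t$. Otherwise her top $r$ items went to distinct other agents in that phase, and $U\ge\sum_{t\le r}x_tv_t+\alpha z$. In both cases, \eqref{eq:hat} gives $U\ge\frac{\alpha}{2-\alpha/2}\EMMS_i$.
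\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:few}}]
\emph{Step 1.} While some unserved flexible agent values a free item at $(1-\eps)\tau$ or more, she takes her first free item, say $g_{r+1}$. Then $v_t\ge(1-\eps)u_t$ for $t\le r+1$, so \eqref{eq:distinct} gives her utility at least $(1-\eps)\alpha E$.

Call the remaining flexible agents \emph{waiting}. A waiting agent has $\tau>0$, and all items worth more than $\tau$ to her are held by distinct other agents. By \eqref{eq:distinct}, a bundle worth $\tau$ would give her utility at least $\alpha E$.

\emph{Step 2.} Let $N=\lceil\gamma n\rceil$. Until only $N$ rigid agents are unserved, let one of them take a free item worth at least $(1-\eps)\mu$ to her. This is possible, since fewer than $n-N\le(1-\gamma)n$ items are gone before each pick.

\emph{Step 3.} At most $n-N$ items are gone, so each remaining rigid agent has $N$ untouched bundles in her optimal partition. By Theorem~\ref{thm:FG}, we can divide all free items among these $N$ agents so that each receives value at least $(1-\eps)\mu$.

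\emph{Step 4.} Each agent of Step 3 sorts her bundle by decreasing value and cuts it into runs of $1/\eps$ items, padding the last run with blanks. From every run except the first, she releases one uniformly random entry, independently. A released item is worth at most $\eps$ times the preceding run. Thus every rigid agent keeps value at least $(1-\eps)^2\mu$, and has utility at least $(1-\eps)^2\EMMS_i/2$.

Now measure items by the size function $s_n$ of a waiting agent, whose total is $n$. Step 1 removed size at most $\gamma n$, Step 2 removed at most $(1-\eps)n$, and the first runs contain at most $N/\eps$. So the other runs contain size at least $\eps n/2$. The released size is a sum of independent variables in $[0,1]$ with mean at least $\eps^2n/2=5\gamma n$. By the Chernoff bound, for large $n$ some outcome makes it at least $2\gamma n$ for all waiting agents. Their claims $(s_n,1)$ then have total cost at most $2\gamma n/(2\gamma n+1)<1$ on the released items. Lemma~\ref{lem:claims} gives each of them a bundle worth at least $\tau$. Distribute the remaining items arbitrarily.
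\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:setup}}]
(i) A dependent agent uses empty bundles. For any other flexible agent, more than $\gamma n$ bundles of her optimal partition contain no item worth $(1-\eps)\mu$ or more. Each such bundle splits into two parts worth at least $\eps\mu$ each: separate one item worth at least $\eps\mu$ if there is one, and otherwise collect items until their value reaches $\eps\mu$. Keep the larger part, which is worth at least $\mu/2$. Merging the smaller parts $1/\eps$ at a time gives at least $\eps\gamma n-1\ge\lceil cn\rceil$ further bundles.

(ii) Put each flexible agent in $L$ independently with probability $\eps^2$. The largest $K$ light weights are equal, so $\sum_j\phi^t_j\ge K$. By the Chernoff bound, the second property fails with negligible probability. Given $i\in L$, the first property fails for $i$ with probability at most $\eps$, by Markov's inequality. Delete all such agents from $L$, which preserves both properties for the others. The expected size of what remains is at least $(1-\eps)\eps^2\gamma n=2(1-\eps)\delta n$, so a suitable $L$ exists.
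\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:turn}}]
The level is scaled to $1$. Each item of $B$ that is not fine is replaced by an item of its class. If $\theta\le\eta$, the fine items of $B$ are worth at most $\eps$. Otherwise, the pick from a group of fine items is worth at least the average of the next group, so these picks are worth at least $\Phi/\lfloor\Phi/b\rfloor-\eps\ge b-\eps$. The total is at least $1/(1+\eps)-\eps\ge1-2\eps$.

Given $B$, a free item of a class $C$ is picked with probability at most $(1+o(1))|B\cap C|/(\rho_j|C|)$. When $\theta>\eta$, a free fine item is picked with probability at most $(1+o(1))b/(\rho_j\theta n)$. The bundles of a menu are disjoint. So if $n'$ of them are undiscarded, then $\pi_g\le(1+o(1))/(\rho_jn')$. For a high menu, $n'\ge(1-d_j-o(1))n$. For a low menu, $n'\ge(1+3c/4-o(1))n$. In both cases $\pi_g\le a_j/\rho_j$ for large $n$.
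\end{proof}

The last two proofs share an estimate. Let $s$ be a size function with $s(\M)\le4n$, and condition on the turns before $j$. Given also the chosen bundle $B$ (if any), $s(B_j)$ is at most a sum of independent variables in $[0,1]$, one for each random pick. Let $m_B$ be the mean of this sum. There are at most $2/\eps$ picks from classes. A fine item is picked from its group with probability at most $3/(\rho_j\eta n)$, and $p_j\le2/(\rho_jn)$. Therefore
\begin{equation}\label{eq:mB}
m_B\le\frac2\eps+\frac{20}{\rho_j\eta}=O(1),\qquad\Ex\,m_B\le2p_js(\M)\le\frac{4s(\M)}{\rho_jn}.
\end{equation}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:light}}]
\emph{Concentration.} Let $K\le s(\M)\le4n$ and $Y_j=s(B_j)$. Number the agents in the order of their turns, and write $\Ex_j$ for expectation given the turns before $j$. Then $\Ex_jY_j=p_js(R_j)$; put $\Delta_j=Y_j-\Ex_jY_j$. By \eqref{eq:mB},
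\[
\Ex_j[Y_j^2e^{Y_j}]\le\Ex_j[e^{2Y_j}-1]\le\Ex_j[e^{7m_B}-1]=O(s(\M)/n).
\]
For $|\beta|\le1$ we have $e^{\beta Y_j}\le1+\beta Y_j+\beta^2Y_j^2e^{Y_j}$, and so $\Ex_je^{\beta\Delta_j}\le\exp(O(\beta^2s(\M)/n))$.

Suppose that each coefficient $c_j=O(1)$ is determined before turn $j$, and that $\sum_jc_j^2s(\M)/n=O(\nu)$ for a fixed $\nu\ge K/4$. Multiplying the exponential bounds, with parameter a small constant times $\nu^{-1/3}$, gives
\begin{equation}\label{eq:mart}
\Pr\Big[\Big|\sum_jc_j\Delta_j\Big|>\nu^{2/3}\Big]\le2\exp(-\Omega(\nu^{1/3})),
\end{equation}
which is negligible. We use \eqref{eq:mart} polynomially many times.

\emph{Regularity.} We have $s(R_j)/\rho_j=s(\M)-\sum_{l<j}\Delta_l/\rho_{l+1}$. By \eqref{eq:mart} with $\nu=s(\M)$, except with negligible probability,
\begin{equation}\label{eq:regular}
s(R_j)\ge(1-K^{-1/3})\rho_js(\M)\quad\text{for all turns }j.
\end{equation}
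Apply this to the indicator of every class with at least $n/K$ items, and to the fine values of every menu with $\theta>\eta$. It follows that all turns are regular.

\emph{Layers $t\ge K$.} Fix an agent and $K\le t\le n$ with $x'_t>0$. Take $s=s_t$, with $c_j=\phi^t_j$ for early $j$ and $c_j=0$ for late $j$, and let $\nu=\frac tn\sum_jc_j$. Recall that $\sum_j\phi^t_j\ge\max\{n-t,K\}$. By Lemma~\ref{lem:setup}(ii) and Observation~\ref{obs:layer},
\[
\nu\ge(1-\eps)\max\{X'_t/x'_t,\ K/2\}.
\]
Early agents have $a_j\ge1/n$. So \eqref{eq:mart} and \eqref{eq:regular} give $\sum_jc_jY_j\ge(1-o(1))\nu$, except with negligible probability. Hence $\sum_jw'_js_t(A_j)\ge(1-2\eps)X'_t$.

\emph{Layers $t<K$.} Given the previous turns and $B$, the picks are independent, each yields at most one item, and any item is picked with probability $O(K/n)$. Averaged over $B$, this probability is $O(1/n)$. Including the final random distribution, two given items therefore both go to a given agent with probability $O(K/n^2)$.

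By a union bound, with probability $1-O(K^4/n)=1-o(1)$, no agent has two of her top $K$ items held by the same one of her $K$ least influential agents. In that case $\sum_jw'_js_t(A_j)\ge X'_t$ for all $t<K$. Summing the layers as in \eqref{eq:layers} completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:luck}}]
Fix a late agent. If $Wy=0$, she is lucky. Otherwise, her high menu shows that $\min\{V/y,1\}$ has total size at least $n-K$. Scale it down to a size function $s$ with $s(\M)=n-K$, and let
\[
Y=\frac1W\sum_{j\notin L}w''_js(B_j).
\]
She is lucky if $Y\ge1-3\eps$. An early agent $j$ takes each item with probability $a_j\ge1/n$. So Lemma~\ref{lem:setup}(ii) gives $\Ex Y\ge(1-\eps)(1-K/n)\ge1-2\eps$.

For early $j$ we have $\rho_j\ge\delta/2$, and \eqref{eq:mB} yields
\[
\Ex[s(B_j)^2]\le\Ex[m_B(1+m_B)]\le\frac{32}\delta\Big(1+\frac2\eps+\frac{40}{\delta\eta}\Big)\le\frac{1400}{\delta^2\eta}.
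\]
By convexity, the same bound holds for $\Ex Y^2$. The Cauchy--Schwarz inequality gives
\[
\eps\le\Ex[Y\one_{Y\ge1-3\eps}]\le\sqrt{\Ex Y^2\cdot\Pr[Y\ge1-3\eps]}.
\]
So she is lucky with probability at least $\beta=\eps^2\delta^2\eta/1400$.

The fraction of lucky agents in $L$ lies in $[0,1]$ and has mean at least $\beta$. Hence it is at least $\beta/2$ with probability at least $\beta/2=\Omega(1)$. In that case, by \eqref{eq:loss} and the choice of $\zeta$,
\[
\sum_ja_j\le1+3\zeta\eta-\frac c2\cdot\frac{\beta\delta}2\le1-\zeta\eta,
\]
and the run does not abort.
\end{proof}

\end{document}
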